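\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Comp}{\mathbb K}
\newcommand{\Bound}{\mathbb B}
\newcommand{\Mult}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\red}{\mathrm r}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rip}[2]{\langle#1\,|\,#2\rangle}
\newcommand{\lip}[2]{\langle\!\langle#1\,|\,#2\rangle\!\rangle}

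\begin{document}
\title{Noncommutative Cartan $\Cst$-subalgebras beyond regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kwa\'sniewski--Meyer characterisation of noncommutative
Cartan subalgebras from regular inclusions to inclusions spanned by
bimodules of finite numerical index. The subalgebra is arbitrary, and a
bounded bimodule projection replaces the conditional expectation. We
bound the index of the resulting generalised slices and reconstruct the
inclusion from them. We also show that the characterisation is false for
inclusions that are only quasi-regular in Popa's sense.
\end{abstract}
\maketitle

\section{Introduction}

A Cartan subalgebra encodes a dynamical system in an inclusion
$A\subseteq B$ of $\Cst$-algebras. For commutative $A$, the system is
Renault's twisted groupoid~\cite{Renault}. Exel~\cite{Exel} allowed $A$
to be noncommutative and expressed its maximality through virtual
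commutants, which are bimodule maps from ideals of $A$ to $B$.
Kwa\'sniewski and Meyer~\cite[Theorem~4.3]{KM} completed this theory for
a regular inclusion with an almost faithful conditional expectation $E$.
They proved that three properties are equivalent: all virtual commutants
have range in $A$; $E$ is faithful and is the unique expectation
$IBI\to I$ for every ideal $I$ of $A$; and $B$ is the reduced crossed
product for a closed, purely outer inverse semigroup action.

Later work weakens the assumption on the expectation for commutative
subalgebras or aperiodic inclusions (see \cite{EP,Pitts,Taylor,KM26}),
while keeping regularity. Regularity typically fails, however, for
fixed-point algebras of nonabelian compact groups, for Hecke pairs, and
for inclusions of finite index. Such examples belong to the theory of
discrete inclusions, which comes from subfactors \cite{ILP,JP}. The result
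there that is closest to ours is due to Hern\'andez Palomares and
Nelson~\cite{HN}. They describe irreducible $\Cst$-discrete inclusions
over unital $\Cst$-algebras with trivial centre as crossed products (see
also \cite{HH,HM}). That theory uses unitary tensor categories, whose unit
is simple, and it does not cover Cartan subalgebras in general. Some
substitute for regularity is needed: Zarikian~\cite{Zarikian} found
irreducible inclusions of simple $\Cst$-algebras with several conditional
expectations.

Our first main result (Theorem~\ref{thm:main}) extends the theorem of
Kwa\'sniewski and Meyer to a class that contains both regular and
$\Cst$-discrete inclusions. We call an inclusion \emph{locally discrete}
if $B$ is spanned by images of bimodules of finite numerical index in the
sense of Kajiwara, Pinzari and Watatani~\cite{KPW}. Slices of a regular
inclusion have index one. No unit, countability, or condition on the
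centre or the ideals of $A$ is required. We also assume less about $E$.
It is only a bounded bimodule projection whose kernel contains no non-zero
ideal, and its positivity and faithfulness are among the conclusions. This
improves \cite[Theorem~4.3]{KM} even for regular inclusions. In place of
the inverse semigroup action, we get an algebra filtered by bimodules of
finite index, whose reduced completion is $B$.

In index theory, one obtains elements of the relative commutant by summing
over a basis of a bimodule (see \cite{Watatani,ILP}). We use the same idea,
but our bimodules need not have finite bases. The key step is
Proposition~\ref{pro:essential}, which shows that an essential ideal of $A$
always acts on them by compact operators. Summing over a basis then
becomes a construction of virtual commutants on this ideal.

The weakest customary substitute for regularity is Popa's
quasi-regularity~\cite{Popa}, which asks only for algebraic finite
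generation. One would like the theorem to hold in that generality. Our
second main result (Theorem~\ref{thm:counter}) disproves this, even for
separable algebras. It also locates the obstruction. Let $B$ be spanned by
subspaces $vA$, where $av=v\rho(a)$ for a homomorphism $\rho\colon A\to A$.
If these are ${}^*$-homomorphisms, then the absence of non-trivial virtual
commutants forces the expectation to be unique. For completely bounded
homomorphisms it does not. We leave open whether Popa's condition suffices
for simple $A$, and we do not treat inclusions without a projection onto
$A$.

Section~\ref{sec:prelim} contains the results on bimodules.
Section~\ref{sec:discrete} introduces locally discrete inclusions.
The main theorem is proved in Section~\ref{sec:main}, except for the
reconstruction, which is done in Section~\ref{sec:reconstruction}. The
counterexample is in Section~\ref{sec:counter}.

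\section{Preliminaries on bimodules of finite index}
\label{sec:prelim}

\subsection{Projections and virtual commutants}

All inclusions $A\subseteq B$ are non-degenerate, and ideals are closed and
two-sided. A product such as $IX$ denotes a closed linear span. By
Cohen--Hewitt factorisation, its elements are products $ax$ with $a\in I$,
$x\in X$. A \emph{bimodule map} is a bounded $A$-bimodule map.

A \emph{projection} $E\colon B\to A$ is a bimodule map that is the identity
on $A$. It is \emph{almost faithful} if $\ker E$ contains no non-zero ideal
of $B$. A positive projection is a conditional expectation. Indeed,
$\sum a_i^*E(b_i^*b_j)a_j\ge0$ for all $a_i\in A$, $b_i\in B$ gives
complete positivity, and an approximate unit in $A$ gives contractivity.
In this case, let $\ell^2(B,E)$ be the Hilbert $A$-module obtained from
$B$ with the inner product $E(x^*y)$. If $E$ is almost faithful, then $B$
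acts faithfully on $\ell^2(B,E)$.

A \emph{virtual commutant} is a bimodule map $I\to B$, where $I$ is an
ideal in $A$. A Banach $A$-bimodule $X$ is \emph{purely outer} if all
bimodule maps from ideals of $A$ to $X$ vanish. For Hilbert bimodules, this
is equivalent to the definition in~\cite{KM}. We use the following facts,
which do not need regularity.

\begin{proposition}[{\cite[Lemma~4.4 and Proposition~4.8]{KM}}]
\label{pro:KM}
Let $A\subseteq B$ be an inclusion.
\begin{enumerate}
\item The virtual commutants $I\to B$ are the maps $a\mapsto\tau a$ with
$\tau\in I'\cap\Mult(IBI)$. Such a map has range in $A$ if and only if
$\tau$ lies in the centre $Z\Mult(I)$.
\item If there is exactly one faithful conditional expectation $B\to A$,
then $A'\cap\Mult(B)=Z\Mult(A)$.
\end{enumerate}
\end{proposition}

\subsection{The index of a bimodule}

Let $X$ be an $A$-bimodule that is a right Hilbert module with inner
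product $\rip{\cdot}{\cdot}$ and a left Hilbert module with inner product
$\lip{\cdot}{\cdot}$. Assume $\rip{ax}{y}=\rip{x}{a^*y}$ and
$\lip{xa}{y}=\lip{x}{ya^*}$. For a rectangular matrix $x=(x_{ij})$ over
$X$, put
\[
\rip xx=\Bigl(\sum_i\rip{x_{ij}}{x_{ik}}\Bigr)_{j,k},\qquad
\lip xx=\Bigl(\sum_k\lip{x_{ik}}{x_{jk}}\Bigr)_{i,j},
\]
and let $\norm x_r^2=\norm{\rip xx}$ and $\norm x_l^2=\norm{\lip xx}$.

\begin{definition}
The bimodule $X$ has \emph{index at most} $\lambda\ge1$ if
\[
\lambda^{-1}\norm x_r^2\le\norm x_l^2\le\lambda\norm x_r^2
\]
for all rectangular matrices $x$ over $X$. It has \emph{finite index} if
this holds for some $\lambda$.
\end{definition}

This is a matrix form of finite \emph{numerical} index in~\cite{KPW}, where
the shorter name is reserved for a smaller class. Hilbert bimodules have
index at most $1$. The next two lemmas are essentially in
\cite[Section~2]{KPW}. We prove the versions that we need.

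\begin{lemma}
\label{lem:permanence}
If $X$ has index at most $\lambda$, then so do its closed subbimodules and
its conjugate $X^*$. Finite direct sums and tensor products over $A$ of
bimodules of finite index have finite index.
\end{lemma}

\begin{proof}
Only the claim about tensor products is not immediate. Let $X$ and $Y$ have
index at most $\lambda$ and $\mu$. A matrix over their algebraic tensor
product over $A$ is a matrix product $z=x\odot y$. With $G=\rip xx$, we have
$\norm z_r=\norm{G^{1/2}y}_r\le\norm x_r\norm y_r$. Similarly,
$\norm z_l\le\norm x_l\norm y_l$. Replacing $x$ and $y$ by
$x(G+\eps)^{-1/2}$ and $(G+\eps)^{1/2}y$ does not change $z$. Hence
$\norm z_l^2\le\lambda\mu\norm{(G+\eps)^{1/2}y}_r^2$, which tends to
$\lambda\mu\norm z_r^2$ as $\eps\to0$. The opposite estimate is symmetric.
\end{proof}

We write $\Bound(X)$ and $\Comp(X)$ for the adjointable and compact
operators on the right Hilbert module $X$, and
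$\theta_{x,y}(z)=x\rip yz$. A bimodule map $\varphi\colon X\to B$ induces a
bimodule map $\varphi^*\colon X^*\to B$, $x^*\mapsto\varphi(x)^*$.

Suppose $\norm{\varphi(x)}^2\le C\norm x_l^2$ for all $x\in X$. Applying this
to $(\lip xx+\eps)^{-1/2}x$ gives Paschke's inequality
$\varphi(x)\varphi(x)^*\le C\lip xx$ (see~\cite{Paschke}). Summing, we get
\begin{equation}
\label{eq:Paschke}
\norm{\varphi(x)}^2\le C\norm x_l^2\qquad\text{for all rows $x$ over $X$.}
\end{equation}

\begin{lemma}
\label{lem:maps}
Let $X$ have index at most $\lambda$ and let $\varphi\colon X\to B$ be a
bimodule map. There are bimodule maps
\[
F_X\colon\Comp(X)\to A,\qquad
\Phi_\varphi\colon\Comp(X)\to B,\qquad
\Delta\colon\Comp(X)\to X\otimes_AX^*
\]
that send $\theta_{x,y}$ to $\lip xy$, $\varphi(x)\varphi(y)^*$ and
$x\otimes y^*$, respectively. The first two are positive, and
$\lambda^{-1}\norm k\le\norm{F_X(k)}\le\lambda\norm k$ for $k\ge0$.
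\end{lemma}

\begin{proof}
Let $k=\sum\theta_{x_i,y_i}$ for rows $x,y$. Each of the three proposed
images of $k$ has norm at most a constant times $\norm x_r\norm y_r$; for
the second one, use~\eqref{eq:Paschke}. With $H=\rip yy$, we have
$\norm k=\norm{xH^{1/2}}_r$. Replacing $x$ and $y$ by $x(H+\eps)^{1/2}$ and
$y(H+\eps)^{-1/2}$ changes neither $k$ nor the proposed images. Letting
$\eps\to0$ shows that the maps are well defined and bounded. A positive
compact operator is a limit of sums $k=\sum\theta_{x_i,x_i}$. For these,
$\norm k=\norm x_r^2$ and $\norm{F_X(k)}=\norm x_l^2$, and both $F_X(k)$ and
$\Phi_\varphi(k)$ are positive.
\end{proof}

\subsection{Compactness on an essential ideal}

\begin{proposition}
\label{pro:essential}
Let $X$ have finite index and let $I$ be an essential ideal in $A$. The
ideal $J$ of all $a\in A$ whose left action on $X$ belongs to
$\Comp(XI)\subseteq\Bound(X)$ is essential in $A$.
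\end{proposition}

\begin{proof}
Let $X$ have index at most $\lambda$ and write $F=F_X$. The ideal
$\mathcal K=\Comp(XI)$ is essential in $\Bound(X)$ because an operator that
vanishes on $XI$ is zero. Suppose that the annihilator $L$ of $J$ is
non-zero. The ${}^*$-homomorphism $L\to\Bound(X)/\mathcal K$ is injective,
hence isometric. For $c\in A$, let $\norm c_L$ be its norm in $\Mult(L)$. Put
\[
\mu=\sup\{\norm{F(e)}_L: e\in\mathcal K,\ 0\le e\le1\}\le\lambda.
\]
Fix $0<\eps<1/\lambda$ and choose such an $e$ with
$\norm{F(e)}_L>\mu-\eps$. There is $a\in(F(e)-\mu+\eps)_+L$ of norm one. It
satisfies $a^*F(e)a\ge(\mu-\eps)a^*a$.

Let $k\in\mathcal K$ with $0\le k\le1$. Then
$e'=e+(1-e)^{1/2}k(1-e)^{1/2}$ is a positive contraction in $\mathcal K$.
So $a^*F(e')a\le\mu a^*a$, and hence $F(a^*(e'-e)a)\le\eps a^*a$. The lower
bound in Lemma~\ref{lem:maps} gives
\[
\norm{k^{1/2}(1-e)^{1/2}a}^2=\norm{a^*(e'-e)a}\le\lambda\eps.
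\]
Since $\mathcal K$ is essential, the supremum over $k$ yields
$\norm{(1-e)^{1/2}a}^2\le\lambda\eps<1$. But $(1-e)^{1/2}a$ and $a$ have the
same image in $\Bound(X)/\mathcal K$, and this image has norm one. This is a
contradiction.
\end{proof}

In particular, an essential ideal acts on $X$ by compact operators. The
following consequence lets us carry inequalities from such an ideal back to
all of $X$.

\begin{corollary}
\label{cor:extend}
Let $X$ have finite index and let $q$ be a map from $X$ to the self-adjoint
part of $A$ with $q(xa)=a^*q(x)a$ for all $x\in X$, $a\in A$. If $q\ge0$ on
$IX$ for an essential ideal $I$, then $q\ge0$ on $X$.
\end{corollary}

\begin{proof}
Proposition~\ref{pro:essential} for $X^*$ gives an essential ideal $J$ with
$XJ\subseteq IX$. So $a^*q(x)a\ge0$ for all $x\in X$, $a\in J$. This implies
$q(x)\ge0$ because $A$ embeds into $\Mult(J)$.
\end{proof}

\begin{lemma}
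\label{lem:Riesz}
Let $X$ be a $\Cst$-correspondence over $A$ on which an essential ideal $J$
acts by compact operators.
\begin{enumerate}
\item For every non-zero bimodule map $f\colon X\to A$, there is a bimodule
map $\xi\colon J\to X$ with $f\circ\xi\ne0$.
\item Let $\beta\colon X\times X\to A$ be a bounded sesquilinear form with
$\beta(xa,yb)=a^*\beta(x,y)b$. For $a,b\in J$, there is $k\in\Comp(X)$ with
$\beta(ax,by)=\rip x{ky}$ for all $x,y\in X$.
\item If, in addition, $\beta(ax,y)=\beta(x,a^*y)$ for all $a\in A$, then
there is $T\in\Bound(JX)$ that commutes with $A$ and satisfies
$\beta(x,y)=\rip x{Ty}$ for all $x,y\in JX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\in J$, the map $x\mapsto a^*f(x)=f(a^*x)$ is compact. So it is
$\rip{\xi(a)}{\cdot}$ for a unique $\xi(a)\in X$. Uniqueness shows that
$\xi$ is a bimodule map. If $f\circ\xi=0$, then
$\rip{\xi(a)}{\xi(a)}=a^*f(\xi(a))=0$. Then $Jf(X)=0$ and so $f=0$.

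(2) If $a,b$ are replaced by $\theta_{u,u'}$, $\theta_{v,v'}$, then
$k=\theta_{u'\beta(u,v),v'}$ works. Now take sums and norm limits.

(3) Write $y\in JX$ as $a^*by'$ with $a,b\in J$. By (2),
$\beta(\cdot,y)=\rip{\cdot}{Ty}$ for a unique $Ty\in X$. The map $T$ is a
bimodule map and hence has range in $JX$. The form $\beta(y,x)^*$ provides
its adjoint.
\end{proof}

\section{Locally discrete inclusions}
\label{sec:discrete}

Let $\mathcal F(A,B)$ be the union of the images of all bimodule maps
$X\to B$, where $X$ has finite index. By Lemma~\ref{lem:permanence}, this is
a self-adjoint linear subspace of $B$.

\begin{definition}
The inclusion $A\subseteq B$ is \emph{locally discrete} if
$\mathcal F(A,B)$ is dense in $B$.
\end{definition}

This definition does not involve an expectation. When one is given, the
following subspaces are the natural source of examples.

\begin{definition}
Let $E\colon B\to A$ be a conditional expectation, applied entrywise to
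matrices. A closed subbimodule $M\subseteq B$ is a \emph{quasi-slice with
constant} $\lambda$ if
\[
x^*x\le\lambda E(x^*x)\qquad\text{and}\qquad xx^*\le\lambda E(xx^*)
\]
for all rectangular matrices $x$ over $M$.
\end{definition}

Give such an $M$ the inner products $E(x^*y)$ and $E(xy^*)$. Then
$\norm x_r^2$ and $\norm x_l^2$ both lie between $\lambda^{-1}\norm x^2$ and
$\norm x^2$. So $M$ has index at most $\lambda$. If $E$ is faithful, the
quasi-slices with constant $1$ are exactly the slices, that is, the closed
subbimodules with $M^*M+MM^*\subseteq A$.

\begin{example}
\label{exa:classes}
The following inclusions are locally discrete.
\begin{enumerate}
\item Regular inclusions. They are spanned by slices, and these are Hilbert
bimodules.
\item The $\Cst$-discrete inclusions of~\cite{HN}. They are spanned by
bimodules with finite left and right bases. These have finite index
(see~\cite{KPW}), and a right basis shows that their inclusion into $B$ is
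bounded.
\item Inclusions with an expectation $E$ such that $KE-\mathrm{id}$ is
positive for some $K$. This map is completely positive for a larger $K$ by
\cite[Theorem~1]{FK}. So $B$ itself is a quasi-slice.
\item The inclusion $B^G\subseteq B$ for any continuous action $\alpha$ of a
compact group $G$. Let $E$ be the average over $G$, and let $\pi$ be an
irreducible representation with dimension $d$ and character $\chi$. A matrix
$x$ over the spectral subspace $B_\pi$ satisfies
$x=d\int\overline{\chi(g)}\alpha_g(x)\,\mathrm dg$. By the Cauchy--Schwarz
inequality, $B_\pi$ is a quasi-slice with constant $d^2$. These subspaces
span a dense subspace of $B$.
\item The inclusion $D\rtimes_\red\Lambda\subseteq D\rtimes_\red\Gamma$ for a
commensurated subgroup $\Lambda$ of a discrete group $\Gamma$ that acts on
$D$. If $x$ is supported in a double coset $\bigsqcup_{i=1}^m s_i\Lambda$,
then $x=\sum u_{s_i}E(u_{s_i}^*x)$ and hence $x^*x\le mE(x^*x)$. The inverse
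double coset gives the other inequality.
\end{enumerate}
\end{example}

\begin{proposition}
\label{pro:determined}
Let $A\subseteq B$ be locally discrete and let $I$ be an ideal in $A$. If a
bimodule map $D\colon IBI\to A$ vanishes on the range of every virtual
commutant with values in $IBI$, then $D=0$.
\end{proposition}

\begin{proof}
The subspaces $\varphi(IXI)$ for bimodule maps $\varphi\colon X\to B$ with
$X$ of finite index have dense union in $IBI$. Each $IXI$ has finite index.
If $D\circ\varphi\ne0$ on $IXI$, then Proposition~\ref{pro:essential} and
Lemma~\ref{lem:Riesz} give a bimodule map $\xi\colon J\to IXI$ with
$D\circ\varphi\circ\xi\ne0$. But $\varphi\circ\xi$ is a virtual commutant.
\end{proof}

\begin{remark}
\label{rem:one-sided}
For $I=A$, this proof needs only that $B$ is the closed span of images of
correspondences on which an essential ideal acts by compact operators. For
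instance, $B$ may be the closed span of subspaces $vA$, where $av=v\rho(a)$
for ${}^*$-homomorphisms $\rho\colon A\to A$. If all virtual commutants have
range in $A$, there is then at most one projection $B\to A$.
\end{remark}

\begin{lemma}
\label{lem:norm}
Let $A\subseteq B$ be locally discrete with an almost faithful conditional
expectation $E$. If $J$ is an essential ideal in $A$ and $b\in B$, then
$\norm b=\sup\{\norm{ba}: a\in J,\ \norm a\le1\}$.
\end{lemma}

\begin{proof}
Let $m$ be the supremum. An approximate unit for $J$ shows that
$a^*b^*ba\le m^2a^*a$ for $a\in J$. Let $\varphi\colon X\to B$ be a bimodule
map with $X$ of finite index. Then
$q(x)=E\bigl(\varphi(x)^*(m^2-b^*b)\varphi(x)\bigr)$ is positive on $JX$, and
hence on $X$ by Corollary~\ref{cor:extend}. Thus $b$ acts on $\ell^2(B,E)$
with norm at most $m$. This representation is faithful.
\end{proof}

\section{Characterisations of the Cartan property}
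\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $A\subseteq B$ be a locally discrete inclusion with an almost faithful
projection $E\colon B\to A$. The following are equivalent, where $I$ runs
through all ideals of $A$:
\begin{enumerate}
\item\label{m:ce} $E$ is a conditional expectation, and its restriction is
the only conditional expectation $IBI\to I$;
\item\label{m:faithful} there is exactly one faithful conditional expectation
$IBI\to I$;
\item\label{m:proj} the restriction of $E$ is the only projection $IBI\to I$;
\item\label{m:vc} every virtual commutant has range in $A$;
\item\label{m:comm} $I'\cap\Mult(IBI)=Z\Mult(I)$;
\item\label{m:slice} $E$ is a conditional expectation, and if $X$ has index
at most $\lambda$, then the closed image of any bimodule map $X\to B$ is a
quasi-slice with constant $\lambda^2$;
\item\label{m:outer} $\ker E$ is the closed span of images of purely outer
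bimodules of finite index under bimodule maps;
\item\label{m:model} there are a purely outer discrete $A$-algebra $\B$ and
an isomorphism $\Cst_\red(\B)\cong B$ that is the identity on $A$.
\end{enumerate}
If these conditions hold, then $E$ is a faithful conditional expectation.
\end{theorem}

The terms in~\ref{m:model} are defined in Section~\ref{sec:reconstruction}.
For a regular inclusion, \ref{m:vc} is Exel's Cartan condition. The theorem
then shows that \cite[Theorem~4.3]{KM} remains true when $E$ is not assumed
positive or contractive, and that faithfulness may be omitted from its first
condition. For $\lambda=1$, condition~\ref{m:slice} says that closed images
of Hilbert bimodules are slices. One cannot restrict~\ref{m:ce} to $I=A$,
even for regular inclusions: the $\mathbb Z/2$-action on $\Comp+\C1$ in
\cite[Section~2.1]{Zarikian} has a unique conditional expectation and is
inner on $\Comp$.

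The proof rests on three propositions. In all of them, $A\subseteq B$ is
locally discrete. The first two make no faithfulness assumption.

\begin{proposition}
\label{pro:positive}
Let $E\colon B\to A$ be a projection that restricts to the only projection
$IBI\to I$ for each ideal $I$. Then $E$ is a conditional expectation.
\end{proposition}

\begin{proof}
The map $b\mapsto E(b^*)^*$ is a projection, so $E$ preserves adjoints. A
bimodule map $D\colon IBI\to I$ acts on $I$ as some $z\in Z\Mult(I)$. Then
$E+D-zE$ is a projection, so that $D=zE$.

We claim that $E\circ\sigma$ is positive for any positive virtual commutant
$\sigma\colon I\to B$. Write $\sigma(a)=\tau a$ as in
Proposition~\ref{pro:KM}. Then $\tau\ge0$, and $c\mapsto E(\tau^{1/2}c)$ is a
bimodule map $IBI\to I$. So it is $zE$ for some $z\in Z\Mult(I)$. Here
$z=z^*$ because $E$ preserves adjoints. Therefore
$E(\sigma(a^*a))=z^2a^*a\ge0$, as claimed.

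Now let $\varphi\colon X\to B$ be a bimodule map with $X$ of finite index.
Let $J$ be an essential ideal that acts compactly on $X$, and put $Y=JX$. By
Lemma~\ref{lem:Riesz}, there is $T=T^*\in\Bound(Y)$ commuting with $A$ with
\begin{equation}
\label{eq:T}
E(\varphi(x)^*\varphi(y))=\rip x{Ty}\qquad\text{for }x,y\in Y.
\end{equation}
Let $T_-$ be its negative part and $\psi=\varphi\circ T_-^{1/2}$. The map
$\Theta=-E\circ\Phi_{\psi^*}\colon\Comp(Y^*)\to A$ is positive because
$\Theta(\theta_{y^*,y^*})=\rip y{T_-^2y}$.

Let $J'$ be an essential ideal that acts compactly on $Y^*$. The composite
of $J'\to\Comp(Y^*)$ and $\Phi_{\psi^*}$ is a positive virtual commutant. By
the claim, $\Theta(a^*a)\le0$ for $a\in J'$. So $\Theta(a^*a)=0$. In
$\Comp(Y^*)$, we have
\begin{equation}
\label{eq:dominate}
a^*\theta_{y^*,y^*}a\le\norm y_l^2\,a^*a\qquad\text{for }a\in J',\ y\in Y.
\end{equation}
Applying $\Theta$ gives $a^*\rip y{T_-^2y}a=0$. Hence $T_-=0$.

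Thus $E(\varphi(x)^*\varphi(x))\ge0$ for $x\in JX$. This extends to $x\in X$
by Corollary~\ref{cor:extend}. Since $\mathcal F(A,B)$ is dense, $E$ is
positive.
\end{proof}

\begin{proposition}
\label{pro:symmetric}
Let $E\colon B\to A$ be a conditional expectation that restricts to the only
conditional expectation $IBI\to I$ for each ideal $I$. Then
$N=\{b\in B:E(b^*b)=0\}$ is an ideal in $B$ contained in $\ker E$.
\end{proposition}

\begin{proof}
The set $N$ is a closed left ideal in $\ker E$. It suffices to prove
$N\varphi(X)\subseteq N$ for any bimodule map $\varphi\colon X\to B$ with
$X$ of finite index. Let $J$ be an essential ideal that acts compactly on
$X$. Lemma~\ref{lem:Riesz} gives a positive bimodule map
$\Gamma\colon JBJ\to\Comp(X)$ with
\[
\rip x{\Gamma(c)y}=E(\varphi(x)^*c\,\varphi(y)).
\]
Let $\Psi\colon JBJ\to J$ be a contractive, strictly positive multiple of
$F_X\circ\Gamma$. It acts on $J$ as some $z\in Z\Mult(J)$ with $0\le z\le1$.
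Then $\Psi+(1-z)E$ is a positive projection. By uniqueness, $\Psi=zE$.

Let $b\in N$ and $a\in J$. Then $\Psi(a^*b^*ba)=0$. The lower bound for
$F_X$ implies $\Gamma(a^*b^*ba)=0$. So
$q(x)=-E(\varphi(x)^*b^*b\,\varphi(x))$ vanishes on $JX$. By
Corollary~\ref{cor:extend}, it vanishes on $X$. That is,
$b\varphi(X)\subseteq N$.
\end{proof}

\begin{proposition}
\label{pro:bound}
Let $E\colon B\to A$ be an almost faithful conditional expectation, and let
all virtual commutants have range in $A$. If $X$ has index at most $\lambda$
and $\varphi\colon X\to B$ is a bimodule map, then the closure of
$\varphi(X)$ is a quasi-slice with constant $\lambda^2$.
\end{proposition}

\begin{proof}
Take $J$, $Y=JX$, $T$ and $J'$ as in the proof of
Proposition~\ref{pro:positive}. Now $T\ge0$. For $\eps>0$, put
$\psi=\varphi\circ(T+\eps)^{-1/2}\colon Y\to B$. Then
$E(\psi(y)^*\psi(y))\le\rip yy$ by~\eqref{eq:T}. Hence
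$E\circ\Phi_{\psi^*}\le F_{Y^*}$ on positive elements of $\Comp(Y^*)$.

The virtual commutant $J'\to\Comp(Y^*)\to B$ given by $\Phi_{\psi^*}$ has
range in $A$. So any contraction $a\in J'$ satisfies
\[
\Phi_{\psi^*}(a^*a)=E(\Phi_{\psi^*}(a^*a))\le F_{Y^*}(a^*a)\le\lambda.
\]
Applying $\Phi_{\psi^*}$ to~\eqref{eq:dominate} gives
$\norm{\psi(y)a}^2\le\lambda\norm y_l^2$. Then
$\norm{\psi(y)}^2\le\lambda\norm y_l^2$ by Lemma~\ref{lem:norm}.
By~\eqref{eq:Paschke}, every row $y$ over $Y$ satisfies
$\norm{\psi(y)}^2\le\lambda\norm y_l^2\le\lambda^2\norm y_r^2$. Substitute
$y=(T+\eps)^{1/2}x$ and let $\eps\to0$. This proves
\begin{equation}
\label{eq:row}
\norm b^2\le\lambda^2\norm{E(b^*b)}
\end{equation}
for rows $b$ over $\varphi(JX)$.

If $b$ is a row over $\varphi(X)$ and $a\in J$ is a contraction, then
\eqref{eq:row} for $a^*b$ gives
$\norm{(bb^*)^{1/2}a}^2\le\lambda^2\norm{E(b^*b)}$. So \eqref{eq:row} holds
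for $b$ by Lemma~\ref{lem:norm}. Applied to $b(E(b^*b)+\eps)^{-1/2}$, it
yields $b^*b\le\lambda^2E(b^*b)$. Summing over rows, we get this for all
matrices over $\varphi(X)$, and then over its closure. The same argument for
$\varphi^*$ gives the other inequality.
\end{proof}

\begin{proof}[Proof of the equivalence of \ref{m:ce}--\ref{m:outer} in
Theorem~\ref{thm:main}]
The difference of two projections $IBI\to I$ vanishes on $I=A\cap IBI$. So
\ref{m:vc} implies~\ref{m:proj} by Proposition~\ref{pro:determined}.
Proposition~\ref{pro:positive} shows that \ref{m:proj} implies~\ref{m:ce}.
If \ref{m:ce} holds, then $E$ is faithful by
Proposition~\ref{pro:symmetric}, because $\ker E$ contains no non-zero
ideal. This gives~\ref{m:faithful}. By Proposition~\ref{pro:KM},
\ref{m:faithful} implies~\ref{m:comm}, and \ref{m:comm} implies~\ref{m:vc}.
So \ref{m:ce}--\ref{m:comm} are equivalent, and they imply that $E$ is a
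faithful conditional expectation.

They imply~\ref{m:slice} by Proposition~\ref{pro:bound}. Conversely,
assume~\ref{m:slice}. Let $\psi\colon I\to B$ be a virtual commutant and put
$\sigma=\psi-E\circ\psi$. The bimodule $I$ has index at most $1$. For
$t\in\C$, apply~\ref{m:slice} to the map $a\mapsto a+t\sigma(a)$. We get
\[
2\operatorname{Re}\bigl(t\,a^*\sigma(a)\bigr)
\le|t|^2\bigl(E(\sigma(a)^*\sigma(a))-\sigma(a)^*\sigma(a)\bigr).
\]
Letting $t\to0$ in all directions gives $\sigma(a^*a)=a^*\sigma(a)=0$. So
$\sigma=0$, which proves~\ref{m:vc}.

Assume \ref{m:vc} and~\ref{m:slice}. The closures of the subspaces
$(\mathrm{id}-E)\varphi(X)$ are quasi-slices with dense union in $\ker E$.
They are purely outer by~\ref{m:vc}. So \ref{m:outer} holds.

Finally, assume~\ref{m:outer}, and let $D$ be the difference of two
projections $IBI\to I$. If $X$ is purely outer of finite index, then so is
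$IXI$. By Proposition~\ref{pro:essential} and Lemma~\ref{lem:Riesz}, any
bimodule map $IXI\to A$ is zero. Hence $D$ vanishes on $I(\ker E)I$. It also
vanishes on $I$. So $D=0$, which proves~\ref{m:proj}.
\end{proof}

\begin{corollary}
Let $A\subseteq B$ be locally discrete and let $E\colon B\to A$ be any
projection. If all virtual commutants have range in $A$, then $E$ satisfies
condition~\ref{m:ce}. If $E$ satisfies~\ref{m:ce}, then
$N=\{b:E(b^*b)=0\}$ is an ideal, and $A\subseteq B/N$ satisfies all
conditions in Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Propositions \ref{pro:determined}, \ref{pro:positive}
and~\ref{pro:symmetric} do not assume $E$ to be almost faithful. The
inclusion $A\subseteq B/N$ is locally discrete, and $E$ induces a faithful
expectation on it. Condition~\ref{m:ce} passes to $B/N$ because expectations
on $I(B/N)I$ lift to $IBI$.
\end{proof}

\begin{corollary}
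Let a compact group $G$ act continuously on a $\Cst$-algebra $B$, and let
$A=B^G$. The following are equivalent:
\begin{enumerate}
\item the average over $G$ is the only conditional expectation $IBI\to I$
for each ideal $I$ in $A$;
\item $I'\cap\Mult(IBI)=Z\Mult(I)$ for each ideal $I$ in $A$;
\item the spectral subspace of each non-trivial irreducible representation
of $G$ is purely outer.
\end{enumerate}
\end{corollary}

\begin{proof}
These spectral subspaces are quasi-slices by Example~\ref{exa:classes}, and
their closed span is the kernel of the average. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Reconstruction from bimodules}
\label{sec:reconstruction}

A product of two quasi-slices need not be irreducible, so we work with
filtrations instead of gradings. The following structure replaces the
algebraic crossed product. It involves no $\Cst$-norm except that of $A$.

\begin{definition}
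\label{def:algebra}
A \emph{discrete $A$-algebra} is a ${}^*$-algebra $\B\supseteq A$ together
with a ${}^*$-preserving $A$-bilinear map $E\colon\B\to A$ that is the
identity on $A$, and an upward directed family of self-adjoint subbimodules
$\B_t\supseteq A$ with union $\B$, such that
\begin{enumerate}
\item each $\B_t$ is a bimodule of finite index for the inner products
$E(x^*y)$ and $E(xy^*)$;
\item for each $t$ there is $u$ such that the multiplication extends to a
bounded map $\B_t\otimes_A\B_t\to\B_u$.
\end{enumerate}
It is \emph{purely outer} if $\B_t\cap\ker E$ is purely outer for all $t$.
\end{definition}

Each $\B_t$ is the orthogonal sum of $A$ and $\B_t\cap\ker E$. Let
$\ell^2(\B)$ be the completion of $\B$ as a right Hilbert $A$-module. Left
multiplication on it may be unbounded, as for polynomials with a Gaussian
state and $A=\C$. Pure outerness rules this out.

\begin{proposition}
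\label{pro:bounded}
Let $\B$ be a purely outer discrete $A$-algebra. If $\B_t$ has index at most
$\lambda$ and $x\in\B_t$, then
$E(y^*xx^*y)\le\lambda\norm x_r^2E(y^*y)$ for all $y\in\B$.
\end{proposition}

\begin{proof}
Put $X=\B_t$ and identify $X^*$ with $X$ through the involution. Composing
$\Delta$ from Lemma~\ref{lem:maps} with the multiplication gives a bimodule
map $\Phi\colon\Comp(X)\to\B_u$ with $\Phi(\theta_{x,x'})=xx'^*$. Thus
$E\circ\Phi=F_X$. For $y\in\B$, the map $k\mapsto E(y^*\Phi(k)y)$ is
continuous by Definition~\ref{def:algebra}. It is positive on each
$\theta_{x,x}$, and hence positive.

Let $J$ be an essential ideal that acts compactly on $X$. The bimodule map
$J\to\B_u\cap\ker E$ induced by $(\mathrm{id}-E)\circ\Phi$ is zero. So
$\Phi(a^*a)=F_X(a^*a)$ for $a\in J$. With an approximate unit $(e_i)$ for
$\Comp(X)$, we get $F_X(a^*a)=\lim a^*F_X(e_i)a\le\lambda a^*a$. Since
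$a^*\theta_{x,x}a\le\norm x_r^2a^*a$, it follows that
\[
E(y^*a^*xx^*ay)\le\norm x_r^2E\bigl(y^*F_X(a^*a)y\bigr)
\le\lambda\norm x_r^2E(y^*a^*ay).
\]
So the asserted inequality holds on $J\B_s$ for each $s$. It extends to
$\B_s$ by Corollary~\ref{cor:extend}.
\end{proof}

Thus a purely outer $\B$ acts on $\ell^2(\B)$ by adjointable operators. Let
$\Cst_\red(\B)$ be the closure of $\B$ in $\Bound(\ell^2(\B))$.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Assume~\ref{m:model}. By Proposition~\ref{pro:bounded}, the maps
$\B_t\to\Cst_\red(\B)$ are bounded, and their images have dense union.
Compression to the summand $A\subseteq\ell^2(\B)$ extends the expectation of
$\B$ to a conditional expectation $E_\red$ on $\Cst_\red(\B)$. An ideal in
$\ker E_\red$ acts by zero on $\ell^2(\B)$, so $E_\red$ is almost faithful.
Its kernel is the closed span of the purely outer bimodules
$\B_t\cap\ker E_\red$. So \ref{m:outer} holds for $E_\red$. This
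implies~\ref{m:vc}, which does not refer to a projection.

Conversely, assume \ref{m:ce}--\ref{m:outer}. Let $(\B_t)$ be the family of
all self-adjoint quasi-slices that contain $A$. Applying~\ref{m:slice} to
direct sums shows that this family is directed, with union
$\B=\mathcal F(A,B)$. Let $\B_t$ have constant $\lambda$. For a row $x$ and
a column $y$ over $\B_t$, put $w=E(x^*x)^{1/2}y$. Then
\[
(xy)^*(xy)\le\lambda w^*w\le\lambda^2E(w^*w)
=\lambda^2\rip{x\odot y}{x\odot y}.
\]
So the multiplication is a bimodule map $\B_t\otimes_A\B_t\to B$. By
Lemma~\ref{lem:permanence} and~\ref{m:slice}, its image lies in some $\B_u$,
whose norm is equivalent to that of $B$. Hence $\B$ is a discrete
$A$-algebra. It is purely outer by~\ref{m:vc}. Since $B$ acts faithfully on
$\ell^2(B,E)=\ell^2(\B)$, we get $B\cong\Cst_\red(\B)$.
\end{proof}

The model $\mathcal F(A,B)$ depends only on the inclusion, and it contains
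the image of every other model in~\ref{m:model}. It plays the role that the
inverse semigroup of all slices has in \cite[Section~5]{KM}.

\section{Quasi-regularity is not enough}
\label{sec:counter}

Let $A\subseteq B$ be unital. Following Popa~\cite{Popa}, call $b\in B$ a
\emph{quasi-normaliser} if there are $b_1,\dotsc,b_n\in B$ with
$Ab\subseteq\sum b_iA$ and $bA\subseteq\sum Ab_i$. In this section, such sums
and products are algebraic. The quasi-normalisers form a ${}^*$-algebra that
contains $A$. The inclusion is \emph{quasi-regular} if they are dense in $B$.

\begin{theorem}
\label{thm:counter}
There is a unital inclusion $A\subseteq B$ of separable $\Cst$-algebras,
with $A$ primitive, such that
\begin{enumerate}
\item\label{c:many} there is a continuum of faithful conditional
expectations $B\to A$;
\item\label{c:quasi} the inclusion is quasi-regular, and $B$ is the closed
span of subspaces $vA$, where $v\in B$ and $av=v\rho(a)$ for a completely
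bounded homomorphism $\rho\colon A\to A$ and all $a\in A$;
\item\label{c:vc} every virtual commutant has range in $A$.
\end{enumerate}
\end{theorem}

So neither Theorem~\ref{thm:main} nor Remark~\ref{rem:one-sided} extends to
quasi-regular inclusions. It also follows that an irreducible quasi-regular
inclusion with a faithful expectation need not be $\Cst$-discrete. The
construction twists a flow by a derivation that is not inner on any ideal.
Compare the purely outer automorphism in \cite[Example~2.14]{KMaper}.

\begin{proof}
Let $H$ be a separable, infinite-dimensional Hilbert space and
$\Comp=\Comp(H)$. Choose isometries $s_0,s_1,\dotsc$ on $H$ with orthogonal
ranges that span $H$. Define $S=\sum s_{n+1}s_n^*$ and
$\gamma(q)=\sum s_nqs_n^*$ as strongly convergent sums. Let $Q$ be the
smallest $\gamma$-invariant $\Cst$-subalgebra of $\Bound(H)$ that contains
$\Comp$, $S$ and all $s_n$. It is unital and separable. With minimal tensor
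products, put
\[
A=\Bigl(\bigotimes_{n\ge1}(\Comp+\C1)\Bigr)\otimes Q
\ \subseteq\
M=\Bigl(\bigotimes_{n\ge1}\Bound(H)\Bigr)\otimes Q.
\]
We view $Q$ as a subalgebra of $A$ and write $\gamma$ for
$\mathrm{id}\otimes\gamma$ on $A$. On an infinite tensor product
$\mathcal H$ of copies of $H$, the algebra $M$ acts faithfully and $A$ acts
irreducibly.

Let $p\in\Bound(H)$ be a projection with infinite rank and corank, and let
$p_n\in M$ be its copy in the $n$th factor. Put
\[
h=\sum_{n\ge1}2^{-n}p_n,\qquad\partial(a)=ah-ha.
\]
Since $[p,\Comp+\C1]\subseteq\Comp$, this defines a completely bounded
derivation $\partial\colon A\to A$.

Let $(\sigma_t)$ be the suspension flow of the full two-sided shift on two
symbols, acting on a compact metric space $Y$. The Bernoulli measures give a
continuum of ergodic invariant probability measures on $Y$ with full support.
For $f\in C(Y)$, define $\hat f\in C(Y,M)$ by applying the function
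$t\mapsto f(\sigma_ty)$ to $h$, for each $y\in Y$. Then $f\mapsto\hat f$ is a
unital ${}^*$-homomorphism, and $\hat f$ commutes with $Q$.

Call $f$ \emph{band-limited} if it is smooth along the flow and its
derivatives $f_n\in C(Y)$ satisfy $\norm{f_n}\le CL^n$ for some $C,L$ and all
$n\ge0$. Such functions are dense, by convolution with Fej\'er kernels and
Bernstein's inequality. For band-limited $f$, the functions
$t\mapsto f(\sigma_ty)$ are entire. Right multiplication by $h$ is the sum
of two commuting operators, left multiplication by $h$ and $\partial$. So
Taylor's formula gives
\begin{equation}
\label{eq:Taylor}
a\hat f=\sum_{k\ge0}\frac1{k!}\,\hat f_k\,\partial^k(a)\qquad\text{for }a\in A.
\end{equation}
Hence the closed span $B$ of all $\hat fa$ with $f\in C(Y)$, $a\in A$ is a
separable $\Cst$-subalgebra of $C(Y,M)$ that contains $A$.

We prove~\ref{c:many}. Let $\mu$ be one of the measures above and put
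$E_\mu(b)=\int b\,\mathrm d\mu$. Invariance of $\mu$ gives
$E_\mu(\hat fa)=(\int f\,\mathrm d\mu)\,a$. So $E_\mu$ is a conditional
expectation $B\to A$, and it determines $\mu$. It is faithful because $\mu$
has full support.

We prove~\ref{c:quasi}. Let $f$ be band-limited and $R>L$. Define
\[
v=\sum_{n\ge0}R^{-n}\hat f_ns_n^*\in B,\qquad
\rho(a)=\sum_{k\ge0}\frac{R^k}{k!}\,S^k\gamma(\partial^ka)\in A.
\]
Both series converge absolutely, and $\rho$ is completely bounded. Since $S$
commutes with $\gamma(A)$, the Leibniz rule shows that $\rho$ is a
homomorphism. We have $s_n^*\gamma(a)=as_n^*$, and $s_n^*S^k$ is $s_{n-k}^*$
for $n\ge k$ and $0$ otherwise. With~\eqref{eq:Taylor}, this gives
\[
v\rho(a)=\sum_{m\ge0}R^{-m}\sum_{k\ge0}\frac1{k!}\,
\hat f_{m+k}\,\partial^k(a)\,s_m^*=av.
\]
Since $\hat f=vs_0$, both $\hat fA$ and $A\hat f$ are contained in $vA$. So
the subspaces $vA$ span a dense subspace of $B$. Applying this to $\bar f$
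and taking adjoints gives $\hat fA\subseteq Aw$ for some $w\in B$. Thus
$\hat f$ is a quasi-normaliser, and the inclusion is quasi-regular.

We prove~\ref{c:vc}. Let $\psi\colon I\to B$ be a virtual commutant with
$I\ne0$, and let $(e_i)$ be an approximate unit for $I$. For $y\in Y$, the
net $\psi(e_i)(y)$ converges strongly on $\mathcal H$ to an operator that
commutes with $I$. Since $I$ acts irreducibly, this limit is a scalar $g(y)$.
Thus $\psi(a)=g\cdot a$ for all $a\in I$, and $g$ is continuous. We must show
that $g$ is constant.

For some $k$, the ideal $I$ has non-zero intersection with
$(\Comp+\C1)^{\otimes k}\otimes1\otimes Q$. This algebra acts faithfully on
$H^{\otimes(k+1)}$ and contains the compact operators there. So $I$ contains
all these compact operators. In particular, it contains
$e=q^{\otimes k}\otimes1\otimes q$ for a rank-one projection $q\le1-p$. Put
$h_k=\sum_{n>k}2^{-n}p_n$, so that $he=h_ke$. Fix $\mu$ as above. For
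$f\in C(Y)$, let
\[
\kappa(t)=\int f(\sigma_ty)g(y)\,\mathrm d\mu(y).
\]
Then $\kappa(h_k)e=\kappa(h)e=E_\mu(\hat f\psi(e))$ belongs to $A$.

Choose states $\chi_0,\chi_1$ on $\Bound(H)$ that vanish on $\Comp$ and
satisfy $\chi_j(p)=j$. For a sequence $j=(j_n)_{n>k}$ in $\{0,1\}$, let
$\omega_j$ be the product state on $M$ that is $\chi_{j_n}$ on the $n$th
factor for $n>k$, and the vector state of $q$ on the remaining factors. All
these states agree on $A$, and
\[
\omega_j(\kappa(h_k)e)=\kappa\Bigl(\sum_{n>k}2^{-n}j_n\Bigr).
\]
Hence $\kappa$ is constant on $[0,2^{-k}]$. Replacing $f$ by $f\circ\sigma_s$
translates $\kappa$ and does not change $k$. So $\kappa$ is constant on
$\mathbb R$. This says that
$\int f\cdot(g\circ\sigma_{-t})\,\mathrm d\mu=\int fg\,\mathrm d\mu$ for all
$f$ and $t$. Thus $g$ is invariant under the flow. Since $\mu$ is ergodic and
has full support, $g$ is constant.
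\end{proof}

\begin{thebibliography}{99}

\bibitem{Exel}
R.~Exel, \emph{Noncommutative Cartan subalgebras of $\Cst$-algebras},
New York J. Math. \textbf{17} (2011), 331--382.

\bibitem{EP}
R.~Exel and D.~R.~Pitts, \emph{Characterizing groupoid $\Cst$-algebras of
non-Hausdorff \'etale groupoids}, arXiv:1901.09683.

\bibitem{FK}
M.~Frank and E.~Kirchberg, \emph{On conditional expectations of finite
index}, J. Operator Theory \textbf{40} (1998), 87--111.

\bibitem{HH}
L.~Hataishi and R.~Hern\'andez Palomares, \emph{Inclusions of operator
algebras from tensor categories: beyond irreducibility}, arXiv:2504.05247.

\bibitem{HM}
R.~Hern\'andez Palomares and M.~Mukohara, \emph{Properly outer actions of
tensor categories on $\Cst$-algebras}, arXiv:2511.09991.

\bibitem{HN}
R.~Hern\'andez Palomares and B.~Nelson, \emph{Discrete inclusions of
$\Cst$-algebras}, arXiv:2305.05072.

\bibitem{ILP}
M.~Izumi, R.~Longo and S.~Popa, \emph{A Galois correspondence for compact
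groups of automorphisms of von Neumann algebras with a generalization to Kac
algebras}, J. Funct. Anal. \textbf{155} (1998), 25--63.

\bibitem{JP}
C.~Jones and D.~Penneys, \emph{Realizations of algebra objects and discrete
subfactors}, arXiv:1704.02035.

\bibitem{KPW}
T.~Kajiwara, C.~Pinzari and Y.~Watatani, \emph{Jones index theory for Hilbert
$\Cst$-bimodules and its equivalence with conjugation theory},
J. Funct. Anal. \textbf{215} (2004), 1--49.

\bibitem{KMaper}
B.~K.~Kwa\'sniewski and R.~Meyer, \emph{Aperiodicity, topological freeness
and pure outerness: from group actions to Fell bundles}, arXiv:1611.06954.

\bibitem{KM}
B.~K.~Kwa\'sniewski and R.~Meyer, \emph{Noncommutative Cartan
$\Cst$-subalgebras}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8697--8724.
Numbering as in arXiv:1908.07217.

\bibitem{KM26}
B.~K.~Kwa\'sniewski and R.~Meyer, \emph{$\Cst$-irreducible regular
inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

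\bibitem{Paschke}
W.~L.~Paschke, \emph{Inner product modules over $B^*$-algebras},
Trans. Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem{Pitts}
D.~R.~Pitts, \emph{Pseudo-Cartan inclusions}, arXiv:2502.01975.

\bibitem{Popa}
S.~Popa, \emph{Some properties of the symmetric enveloping algebra of a
subfactor, with applications to amenability and property~T},
Doc. Math. \textbf{4} (1999), 665--744.

\bibitem{Renault}
J.~Renault, \emph{Cartan subalgebras in $\Cst$-algebras},
Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{Taylor}
J.~Taylor, \emph{Aperiodic dynamical inclusions of $\Cst$-algebras},
arXiv:2303.10905.

\bibitem{Watatani}
Y.~Watatani, \emph{Index for $\Cst$-subalgebras},
Mem. Amer. Math. Soc. \textbf{83} (1990), no.~424.

\bibitem{Zarikian}
V.~Zarikian, \emph{Unique pseudo-expectations for hereditarily essential
$\Cst$-inclusions}, arXiv:2406.19484.

\end{thebibliography}
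\end{document}
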